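\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[A Short Proof of Averaging for Systems with FBm]{A Short Proof of the
Averaging Principle for Mixed Fast-Slow Systems Driven by Fractional Brownian
Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pei, Inahama and Xu proved a mean square averaging principle for systems whose
slow equation is driven by a fractional Brownian motion with Hurst index
$H>\frac12$ and whose fast equation is a dissipative It\^o equation. We give a
short proof of their theorem under the original hypotheses. One Gronwall lemma,
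applied twice, reduces the problem to the time integral of the centred drift.
That integral is estimated by differentiating its square and conditioning once,
at a slightly earlier time. No time-discretized auxiliary system, Poisson
equation or fractional calculus estimate is needed. The argument gives
convergence in every $L^p$ and in every H\"older norm of order less than $H$.
\end{abstract}
\maketitle

\section{Introduction}\label{se-1}
A fractional Brownian motion (fBm) of Hurst index $H\in(0,1)$ is a continuous
centred Gaussian process $B^H$, started at zero, for which
\[
\E[|B^H_t-B^H_s|^2]=|t-s|^{2H}.
\]
In higher dimensions one takes independent copies as coordinates. Its paths have
every H\"older exponent below $H$. When $H>\frac12$, integrals against $B^H$ can
therefore be defined path by path, following Young \cite{Young} or Z\"ahle
\cite{Zahle}. The resulting differential equations were solved by Nualart and
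R\u{a}\c{s}canu \cite{NR}, and equations that also contain an It\^o integral
against a Brownian motion (Bm) were solved by Guerra and Nualart \cite{GN}.

Fix $T>0$, $H\in(\frac12,1)$ and a filtered probability space
$(\Omega,\F,\{\F_t\},\mathbb P)$ with the usual conditions. It carries an
adapted $m$-dimensional fBm $B^H$ and an independent $r$-dimensional
$\{\F_t\}$-Bm $W$. For $0<\ve\le1$ and $t\in[0,T]$, we study the system
\begin{equation}\label{system}
\left\{\begin{aligned}
dX^\ve_t&=b_1(t,X^\ve_t,Y^\ve_t)\,dt+\sigma_1(t,X^\ve_t)\,dB^H_t,
 &X^\ve_0&=x_0\in\R^{d_1},\\
dY^\ve_t&=\frac1\ve\,b_2(X^\ve_t,Y^\ve_t)\,dt
 +\frac1{\sqrt\ve}\,\sigma_2(X^\ve_t,Y^\ve_t)\,dW_t,
 &Y^\ve_0&=y_0\in\R^{d_2}.
\end{aligned}\right.
\end{equation}
The initial point is deterministic. The $dB^H$ integral is Z\"ahle's generalised
Riemann--Stieltjes integral and the $dW$ integral is It\^o's. Matrices carry the
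Hilbert--Schmidt norm.

Our hypotheses are those of Pei, Inahama and Xu \cite{PIX}. Each inequality is
required for all values of the variables, with some constant $L>0$. The first two
hypotheses make \eqref{system} well posed.
\begin{description}
\item[(H1)] $\sigma_1$ is continuous and of class $C^1$ in $x$. For some
$\beta,\gamma\in(0,1]$,
\begin{gather*}
|\sigma_1(t,x)|\le L(1+|x|),\qquad |\nabla_x\sigma_1(t,x)|\le L,\\
|\nabla_x\sigma_1(t,x)-\nabla_x\sigma_1(t,x')|\le L|x-x'|^\gamma,\\
|\sigma_1(t,x)-\sigma_1(s,x)|+|\nabla_x\sigma_1(t,x)-\nabla_x\sigma_1(s,x)|
\le L|t-s|^\beta .
\end{gather*}
\item[(H2)] $b_1$, $b_2$ and $\sigma_2$ are globally Lipschitz in all their
arguments, and hence of linear growth.
\end{description}
The other two are used for averaging.
\begin{description}
\item[(H3)] $b_1$ is bounded.
\item[(H4)] For some $\beta_1,\beta_2>0$,
\begin{align*}
2\langle y-y',b_2(x,y)-b_2(x,y')\rangle+|\sigma_2(x,y)-\sigma_2(x,y')|^2
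 &\le-\beta_1|y-y'|^2,\\
2\langle y,b_2(x,y)\rangle+|\sigma_2(x,y)|^2&\le-\beta_2|y|^2+L(1+|x|^2).
\end{align*}
\end{description}

For each $x$, the frozen equation
\begin{equation}\label{frozen}
dY^{x,y}_v=b_2(x,Y^{x,y}_v)\,dv+\sigma_2(x,Y^{x,y}_v)\,dW_v,
\qquad Y^{x,y}_0=y,
\end{equation}
considered for $v\ge0$, has exactly one invariant probability measure $\mu^x$
(see Appendix~\ref{app}). With
$\bar b_1(t,x)=\int b_1(t,x,y)\,\mu^x(dy)$, the averaged equation is
\begin{equation}\label{averaged}
d\bar X_t=\bar b_1(t,\bar X_t)\,dt+\sigma_1(t,\bar X_t)\,dB^H_t,
\qquad \bar X_0=x_0 .
\end{equation}

For a path $f$ on $[0,T]$, let $\|f\|_{C^\theta}$ be its usual H\"older norm, and
let
\[
\|f\|_{\alpha,\infty}=\sup_{t\in[0,T]}\bigg(|f_t|
+\int_0^t\frac{|f_t-f_s|}{(t-s)^{1+\alpha}}\,ds\bigg).
\]
The letter $C$ stands for a deterministic constant whose value can vary. It may
depend on $T$, $x_0$, $y_0$, the coefficients and the fixed exponents, but never
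on $\ve$.

We shall prove the following. Assertion \eqref{main1} is \cite[Theorem 1.1]{PIX}.

\begin{thm}\label{thm}
Assume {\rm(H1)--(H4)} and $1-H<\alpha<\min\{\frac12,\beta,\frac\gamma2\}$. Then
\begin{equation}\label{main1}
\lim_{\ve\to0}\E\big[\|X^\ve-\bar X\|^2_{\alpha,\infty}\big]=0 .
\end{equation}
More generally, for all $p\ge1$ and $\theta\in(0,H)$,
\begin{equation}\label{main2}
\lim_{\ve\to0}\E\big[\|X^\ve-\bar X\|^p_{C^\theta}\big]=0 .
\end{equation}
\end{thm}

\begin{rem}\label{rem}
If $\theta>\alpha$, then $\|f\|_{\alpha,\infty}\le C\|f\|_{C^\theta}$, because
$\int_0^Tu^{\theta-\alpha-1}du<\infty$. So \eqref{main2} implies \eqref{main1}.
It is also enough to prove \eqref{main2} for $\theta$ close to $H$.
\end{rem}

Averaging for It\^o equations goes back to Khasminskii \cite{Khas}, who froze the
slow variable on each interval of a fine partition. The proof in \cite{PIX} builds
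an auxiliary pair $(\hat X^\ve,\hat Y^\ve)$ in this way, estimates the resulting
block sums in $\|\cdot\|_{\alpha,\infty}$, and localizes the fBm by stopping
times. Inahama \cite{Ina} carried Khasminskii's method over to controlled rough
paths. W.~Xu \cite{Xu} recently used it in a Young--rough framework, obtaining
$L^p$ convergence in H\"older norm for time-dependent systems. He, Mao, Sun and
Xie \cite{HMSX} combined it with a Poisson equation and reached the optimal rate
$\ve^{1/2}$, for autonomous systems with $\sigma_1$ bounded and $\sigma_2$ bounded
and non-degenerate. Hairer and Li \cite{HL} used stochastic sewing to prove
convergence in probability when $\sigma_1$ may also depend on the fast variable,
for bounded coefficients and a fast motion on a compact manifold.

Our aim is a simpler proof, and we do not seek a rate. The plan of first bounding
$X^\ve-\bar X$ pathwise by a residual comes from \cite[Section 2]{HL}. The
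difference is treated as the solution of a linear Young equation, as it is in
\cite{HMSX}. Gronwall lemmas for Young equations are well known, see
\cite{CDH,Gal}, and so are the contraction estimates of Appendix~\ref{app}, see
\cite{LRSX,PIX}. The main saving lies in the treatment of the residual $R^\ve$.
Since
\[
\frac{d}{dt}|R^\ve_t|^2=2\langle R^\ve_t,\dot R^\ve_t\rangle ,
\]
it suffices to bound one expectation at one time $t$. For this we freeze the slow
variable on the single interval $[t-\sqrt\ve,t]$ and condition on its left
endpoint. The freezing is Khasminskii's idea, and conditioning at an earlier time
is a classical way to bound covariances (see, e.g., \cite{McL}). Together they
remove the auxiliary pair, the block sums and the two-time correlation estimate of
\cite{PIX}. The H\"older norm of $R^\ve$ then needs no further probability,
because $R^\ve$ is uniformly Lipschitz, and dominated convergence replaces the
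localization of the fBm.

Section~\ref{se-2} recalls the Young integral and Fernique's theorem, and proves
the Gronwall lemma. Section~\ref{se-3} quotes the existence theorem that is needed
to state Theorem~\ref{thm}, and Section~\ref{se-4} proves Theorem~\ref{thm}.
Appendix~\ref{app}, which is independent of these sections, proves what we need
about the fast equation. Apart from the results quoted in Sections~\ref{se-2}
and~\ref{se-3}, we use only textbook It\^o calculus.

\section{Preliminaries}\label{se-2}
From now on we assume the hypotheses of Theorem~\ref{thm} and fix
$\theta\in(1-\alpha,H)$. Then
\begin{equation}\label{exponents}
\alpha+\theta>1,\qquad \alpha<\tfrac12<\theta,\qquad
\alpha<\min\{\beta,\gamma\theta\}.
\end{equation}
For $\rho\in(0,1]$ and a closed interval $I\subset[0,T]$ of length $|I|>0$, put
\[
[f]_{\rho,I}=\sup_{s,t\in I,\ s\ne t}\frac{|f_t-f_s|}{|t-s|^\rho},\qquad
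N_{\rho,I}(f)=\sup_{t\in I}|f_t|+|I|^\rho[f]_{\rho,I}.
\]
We drop $I$ when it is $[0,T]$. The norm $N_\theta$ is equivalent to
$\|\cdot\|_{C^\theta}$. Directly from the definition, $N_{\rho,I}(f)$ is
nondecreasing in $\rho$ and in $I$, and
$N_{\rho,I}(fg)\le N_{\rho,I}(f)N_{\rho,I}(g)$.

Set $\Lambda=1+[B^H]_\theta$. Fernique's theorem \cite{Fer} says that an almost
surely finite measurable seminorm of a Gaussian process has Gaussian tails. As
$1/\theta<2$, it gives
\begin{equation}\label{fernique}
\E\big[\exp(c\Lambda^{1/\theta})\big]<\infty\qquad\text{for every }c>0 .
\end{equation}

Let $f$ be $\alpha$-H\"older. Since $\alpha+\theta>1$, the Riemann--Stieltjes
integral $\int f\,dB^H$ exists and agrees with the generalised one \cite{Zahle}.
Young's inequality \cite{Young} states that
\[
\bigg|\int_s^tf_u\,dB^H_u-f_s(B^H_t-B^H_s)\bigg|
\le C[f]_{\alpha,[s,t]}[B^H]_\theta\,(t-s)^{\alpha+\theta}.
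\]
Consequently, with $C$ independent of $I$,
\begin{equation}\label{young}
\bigg[\int_0^\cdot f_u\,dB^H_u\bigg]_{\theta,I}\le C\Lambda\,N_{\alpha,I}(f).
\end{equation}

\begin{lem}\label{gronwall}
Let $a\ge0$ and $K\ge1$. If a $\theta$-H\"older path $z$ satisfies
\[
[z]_{\theta,I}\le K\big(a+N_{\theta,I}(z)\big)
\qquad\text{for every interval }I\subset[0,T],
\]
then $N_\theta(z)\le\exp(CK^{1/\theta})\,(a+|z_0|)$, where $C$ depends only on $T$
and $\theta$.
\end{lem}
\para{Proof:} Let $n=\lceil T(4K)^{1/\theta}\rceil$ and $h=T/n$, so that
$Kh^\theta\le\frac14$. Write
\[
I_k=[kh,(k+1)h],\qquad a_k=a+|z_{kh}|,\qquad D_k=h^\theta[z]_{\theta,I_k}.
\]
Since $N_{\theta,I_k}(z)\le|z_{kh}|+2D_k$, the hypothesis gives
$D_k\le\frac14(a_k+2D_k)$. Hence $D_k\le a_k$ and $a_{k+1}\le a_k+D_k\le2a_k$, so
$D_k\le2^ka_0$. Using $[z]_\theta\le\sum_{k<n}[z]_{\theta,I_k}$, we get
\[
N_\theta(z)\le|z_0|+2T^\theta[z]_\theta\le(1+2n^\theta2^n)\,a_0\le5^na_0 .
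\]
Finally, $n\le CK^{1/\theta}$. \qed

\section{Existence and Uniqueness of Solutions}\label{se-3}
Consider an equation
\[
dU_t=b(t,U_t)\,dt+\sigma_W(t,U_t)\,dW_t+\sigma_H(t,U_t)\,dB^H_t
\]
with a deterministic initial value. Suppose that $\sigma_H$ satisfies (H1), and
that $b,\sigma_W$ are continuous, and Lipschitz with linear growth in the space
variable uniformly in $t$. For $\alpha$ as in Theorem~\ref{thm}, the equation has
a unique strong solution \cite[Definition 2.1 and Theorem 2.2]{GN}. This solution
is adapted, and its paths are H\"older continuous of every order below $\frac12$
\cite[Section 4]{GN}.

\begin{lem}\label{exist}
Equations \eqref{system} and \eqref{averaged} have unique strong solutions, and
the paths of $X^\ve$ and $\bar X$ are almost surely $\theta$-H\"older.
\end{lem}
\para{Proof:} The quoted theorem applies to $U=(X^\ve,Y^\ve)$ by (H1) and (H2). It
applies to $U=\bar X$ because $\bar b_1$ is bounded and Lipschitz
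(Lemma~\ref{ergodic}). Thus $X^\ve$ and $\bar X$ are $\alpha$-H\"older, and by
(H1) so are $\sigma_1(\cdot,X^\ve)$ and $\sigma_1(\cdot,\bar X)$. The drifts are
bounded, so \eqref{young} shows that $X^\ve$ and $\bar X$ are $\theta$-H\"older.
\qed

\section{Proof of Main Result}\label{se-4}
Define the centred drift and the residual by
\[
g(t,x,y)=b_1(t,x,y)-\bar b_1(t,x),\qquad G^\ve_t=g(t,X^\ve_t,Y^\ve_t),\qquad
R^\ve_t=\int_0^tG^\ve_u\,du .
\]
By (H2), (H3) and Lemma~\ref{ergodic}, $g$ is bounded and Lipschitz. Therefore
$R^\ve$ is adapted and continuously differentiable, with
\begin{equation}\label{lip}
|G^\ve_t|\le C,\qquad|R^\ve_t-R^\ve_s|\le C|t-s|,\qquad|R^\ve_t|\le C .
\end{equation}
There are four steps. We bound the solutions, bound $X^\ve-\bar X$ in terms of
$R^\ve$, show that $R^\ve$ vanishes in the limit, and conclude by dominated
convergence.

\para{Step 1: A priori bounds.}
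\begin{lem}\label{apriori}
There is a random variable $\Gamma\ge1$, the same for all $\ve$ and with finite
moments of all orders, such that $N_\theta(X^\ve)\le\Gamma$ and
$N_\theta(\bar X)\le\Gamma$ almost surely. Moreover, for $s,t\in[0,T]$,
\begin{equation}\label{moments}
\E[|X^\ve_t-X^\ve_s|^2]\le C|t-s|^{2\theta},\qquad
\E[|X^\ve_t|^2+|Y^\ve_t|^2]\le C .
\end{equation}
\end{lem}
\para{Proof:} Let $z$ be $X^\ve$ or $\bar X$. By (H1) and \eqref{exponents},
\[
N_{\alpha,I}(\sigma_1(\cdot,z))
\le C\Big(1+\sup_I|z|+|I|^\beta+|I|^\alpha[z]_{\alpha,I}\Big)
\le C\big(1+N_{\theta,I}(z)\big).
\]
The drift of $z$ is bounded, so \eqref{young} gives
$[z]_{\theta,I}\le C\Lambda(1+N_{\theta,I}(z))$. By Lemma~\ref{gronwall} we may
take $\Gamma=\exp(C\Lambda^{1/\theta})$, which has all moments by
\eqref{fernique}. The bounds on $X^\ve$ in \eqref{moments} follow. The bound on
$Y^\ve$ is then \eqref{A1} with input $\xi=X^\ve$ on $[0,t]$. \qed

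\para{Step 2: The estimate for $X^\ve-\bar X$ in terms of $R^\ve$.}
\begin{lem}\label{stability}
There is an almost surely finite random variable $\Xi$, the same for all $\ve$,
such that $N_\theta(X^\ve-\bar X)\le\Xi\,[R^\ve]_\theta$ almost surely.
\end{lem}
\para{Proof:} Put $z=X^\ve-\bar X$ and
$A_t=\int_0^1\nabla_x\sigma_1\big(t,vX^\ve_t+(1-v)\bar X_t\big)\,dv$. Subtracting
\eqref{averaged} from the slow equation, we find
\[
z_t=R^\ve_t+\int_0^t\big(\bar b_1(u,X^\ve_u)-\bar b_1(u,\bar X_u)\big)\,du
+\int_0^tA_uz_u\,dB^H_u .
\]
By (H1), Lemma~\ref{apriori} and \eqref{exponents}, we have $|A_t|\le L$ and
\[
|A_t-A_s|\le L|t-s|^\beta+C\Gamma^\gamma|t-s|^{\gamma\theta}
\le C\Gamma|t-s|^\alpha .
\]
Hence
$N_{\alpha,I}(Az)\le N_\alpha(A)N_{\alpha,I}(z)\le C\Gamma N_{\theta,I}(z)$.
Since $\bar b_1$ is Lipschitz, \eqref{young} yields
\[
[z]_{\theta,I}\le[R^\ve]_\theta+C\Lambda\Gamma\,N_{\theta,I}(z).
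\]
As $z_0=0$, Lemma~\ref{gronwall} gives the claim with
$\Xi=\exp(C(\Lambda\Gamma)^{1/\theta})$. \qed

\para{Step 3: The estimate for $R^\ve$.}
\begin{lem}\label{residual}
As $\ve\to0$, $[R^\ve]_\theta\to0$ in probability.
\end{lem}
\para{Proof:} We omit the superscript $\ve$ and put $\delta=\sqrt\ve$. The main
point is that
\begin{equation}\label{key}
\E[\langle R_t,G_t\rangle]\le C\delta^\theta\qquad\text{for every }t\in[0,T].
\end{equation}
For $t\le\delta$ this follows from \eqref{lip}. Fix $t>\delta$ and let
$s=t-\delta$. On $[s,t]$, let $Z$ solve the fast equation with the slow variable
held at $X_s$:
\[
dZ_u=\frac1\ve\,b_2(X_s,Z_u)\,du+\frac1{\sqrt\ve}\,\sigma_2(X_s,Z_u)\,dW_u,
\qquad Z_s=Y_s .
\]
Set $\hat G=g(t,X_s,Z_t)$ and decompose
\begin{equation}\label{split}
\langle R_t,G_t\rangle=\langle R_t-R_s,G_t\rangle
+\langle R_s,G_t-\hat G\rangle+\langle R_s,\hat G\rangle .
\end{equation}

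The first term is at most $C\delta$ by \eqref{lip}.

For the second, apply \eqref{A2} on $[s,t]$ to $Y$ and $Z$, whose inputs are $X$
and the constant path $X_s$. With \eqref{moments}, this gives
$\E[|Y_t-Z_t|^2]\le C\delta^{2\theta}$. Since $R_s$ is bounded and $g$ is
Lipschitz,
\[
\E[\langle R_s,G_t-\hat G\rangle]\le C\,\E[|X_t-X_s|+|Y_t-Z_t|]
\le C\delta^\theta .
\]

For the third, note that $u\mapsto(X_s,Z_u)$ solves an It\^o equation with
Lipschitz, time-independent coefficients, in which the first component stays
constant. It is thus a Markov process with respect to $\{\F_u\}$
\cite[Theorem 8.6]{LG}. By Brownian scaling,
\[
\E[\hat G\mid\F_s]
=\E\big[g(t,x,Y^{x,y}_{\delta/\ve})\big]\Big|_{(x,y)=(X_s,Y_s)} .
\]
Now $R_s$ is bounded and $\F_s$-measurable, and $\delta/\ve=1/\delta$. So
\eqref{mixing} and \eqref{moments} give
\[
\E[\langle R_s,\hat G\rangle]\le Ce^{-\kappa/\delta}\,\E[1+|X_s|+|Y_s|]
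\le C\delta .
\]
Inserting the three bounds in \eqref{split} proves \eqref{key}.

We now use the identity $|R_t|^2=2\int_0^t\langle R_u,G_u\rangle\,du$ twice. Taking
expectations gives $\E[|R_t|^2]\le C\delta^\theta$ for all $t$. Taking the
supremum first, with $S=\sup_{t\le T}|R_t|$, gives
\[
\E[S^2]\le C\int_0^T\E[|R_u|]\,du\le C\delta^{\theta/2}\longrightarrow0 .
\]
Finally, for all $u,v\in[0,T]$, \eqref{lip} shows that
\[
|R_u-R_v|\le\min\{C|u-v|,2S\}\le C|u-v|^\theta S^{1-\theta}.
\]
Hence $[R]_\theta\le CS^{1-\theta}\to0$ in probability. \qed

\para{Step 4: Passage to the limit.}
By Lemmas~\ref{stability} and~\ref{residual}, $N_\theta(X^\ve-\bar X)\to0$ in
probability. By Lemma~\ref{apriori}, these random variables are dominated by
$2\Gamma$, which lies in every $L^p$. Dominated convergence gives \eqref{main2}
for each $\theta\in(1-\alpha,H)$. In view of Remark~\ref{rem}, Theorem~\ref{thm}
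is proved. \qed

\appendix
\section{Ergodicity}\label{app}
Let $\xi$ be a continuous adapted $\R^{d_1}$-valued process on an interval
$[s,t]$. We say that a continuous adapted process $Z$ has \emph{input} $\xi$ if
\[
dZ_u=\frac1\ve\,b_2(\xi_u,Z_u)\,du+\frac1{\sqrt\ve}\,\sigma_2(\xi_u,Z_u)\,dW_u,
\qquad u\in[s,t].
\]
Put $\kappa=\min\{\beta_1/4,\beta_2/2\}$. The constants in this appendix do not
depend on the time interval.

\begin{lem}\label{contraction}
Assume {\rm(H2)} and {\rm(H4)}. If $Z$ and $Z'$ have inputs $\xi$ and $\xi'$, then
\begin{align}
\E[|Z_t|^2]&\le\E[|Z_s|^2]+C\sup_{u\in[s,t]}\E[1+|\xi_u|^2],\label{A1}\\
\E[|Z_t-Z'_t|^2]&\le e^{-2\kappa(t-s)/\ve}\,\E[|Z_s-Z'_s|^2]
+C\sup_{u\in[s,t]}\E[|\xi_u-\xi'_u|^2].\label{A2}
\end{align}
\end{lem}
\para{Proof:} Adding and subtracting the coefficients at $(x,y')$, we get from
(H2) and the first inequality in (H4) that
\begin{align*}
&2\langle y-y',b_2(x,y)-b_2(x',y')\rangle+|\sigma_2(x,y)-\sigma_2(x',y')|^2\\
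&\qquad\le-\beta_1|y-y'|^2+C|y-y'||x-x'|+C|x-x'|^2\\
&\qquad\le-2\kappa|y-y'|^2+C|x-x'|^2 .
\end{align*}
Let $(U,q)$ be either $(Z-Z',|\xi-\xi'|^2)$ or $(Z,1+|\xi|^2)$. In both cases, the
drift of $|U|^2$ in It\^o's formula is at most $\ve^{-1}(-2\kappa|U|^2+Cq)$. This
is the inequality above in the first case, and the second inequality in (H4) in
the other. Therefore
\[
e^{2\kappa(u-s)/\ve}|U_u|^2\le|U_s|^2
+\frac C\ve\int_s^ue^{2\kappa(v-s)/\ve}q_v\,dv+M_u ,
\]
where $M$ is a continuous local martingale with $M_s=0$. Taking expectations along
a localizing sequence and using Fatou's lemma, we obtain
\[
\E[|U_t|^2]\le e^{-2\kappa(t-s)/\ve}\,\E[|U_s|^2]
+\frac{C}{2\kappa}\sup_{v\in[s,t]}\E[q_v].
\]
This contains both assertions. \qed

\begin{lem}\label{ergodic}
Assume {\rm(H2)--(H4)}. For each $x$, equation \eqref{frozen} has a unique
invariant probability measure $\mu^x$. The function $\bar b_1$ is bounded and
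Lipschitz, and for all $t,x,y$ and $v\ge0$,
\begin{equation}\label{mixing}
\big|\E[b_1(t,x,Y^{x,y}_v)]-\bar b_1(t,x)\big|\le Ce^{-\kappa v}(1+|x|+|y|).
\end{equation}
\end{lem}
\para{Proof:} Let $\varphi:\R^{d_2}\to\R$ be bounded and $1$-Lipschitz, and write
$P^x_v\varphi(y)=\E[\varphi(Y^{x,y}_v)]$. We use Lemma~\ref{contraction} with
$\ve=1$ and constant inputs. By \eqref{A2},
\begin{equation}\label{A4}
|P^x_v\varphi(y)-P^{x'}_v\varphi(y')|\le e^{-\kappa v}|y-y'|+C|x-x'| .
\end{equation}
Since $P^x_{v+u}\varphi(y)=\E[P^x_v\varphi(Y^{x,y}_u)]$, it follows from
\eqref{A4} and \eqref{A1} that
\begin{equation}\label{A5}
|P^x_{v+u}\varphi(y)-P^x_v\varphi(y)|\le e^{-\kappa v}\,\E[|Y^{x,y}_u-y|]
\le Ce^{-\kappa v}(1+|x|+|y|).
\end{equation}
So $P^x_v\varphi(y)$ converges as $v\to\infty$, and by \eqref{A4} the limit does
not depend on $y$. The laws of $Y^{x,y}_v$ are tight by \eqref{A1}. Hence they
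converge weakly to a probability measure $\mu^x$. This measure is invariant,
because
$\mu^x(P^x_u\varphi)=\lim_{v\to\infty}P^x_{v+u}\varphi(y)=\mu^x(\varphi)$. If
$\nu$ is any invariant probability measure, then
$\nu(\varphi)=\nu(P^x_v\varphi)\to\mu^x(\varphi)$, so $\nu=\mu^x$.

Letting $u\to\infty$ in \eqref{A5} and $v\to\infty$ in \eqref{A4}, we get
\begin{align*}
|P^x_v\varphi(y)-\mu^x(\varphi)|&\le Ce^{-\kappa v}(1+|x|+|y|),\\
|\mu^x(\varphi)-\mu^{x'}(\varphi)|&\le C|x-x'| .
\end{align*}
Apply these bounds to the components of $b_1(t,x,\cdot)$, which are bounded and
Lipschitz uniformly in $(t,x)$. The first gives \eqref{mixing}. The second gives
\[
|\bar b_1(t,x)-\bar b_1(t',x')|\le C|x-x'|
+\int|b_1(t,x,y)-b_1(t',x',y)|\,\mu^{x'}(dy),
\]
so $\bar b_1$ is Lipschitz by (H2). It is bounded by (H3). \qed

\begin{thebibliography}{99}
\bibitem{CDH} N.~D.~Cong, L.~H.~Duc and P.~T.~Hong, \emph{Nonautonomous Young
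differential equations revisited}, J. Dynam. Differential Equations 30 (2018),
1921--1943.

\bibitem{Fer} X.~Fernique, \emph{Int\'egrabilit\'e des vecteurs gaussiens},
C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1698--1699.

\bibitem{Gal} L.~Galeati, \emph{Nonlinear Young differential equations: a review},
arXiv:2009.12884.

\bibitem{GN} J.~Guerra and D.~Nualart, \emph{Stochastic differential equations
driven by fractional Brownian motion and standard Brownian motion}, Stoch. Anal.
Appl. 26 (2008), 1053--1075; arXiv:0801.4963.

\bibitem{HL} M.~Hairer and X.-M.~Li, \emph{Averaging dynamics driven by fractional
Brownian motion}, Ann. Probab. 48 (2020), 1826--1860; arXiv:1902.11251.

\bibitem{HMSX} J.~He, W.~Mao, X.~Sun and Y.~Xie, \emph{Numerical approximation of
slow-fast SDEs driven by fractional Brownian motion and standard Brownian motion},
arXiv:2612.16074.

\bibitem{Ina} Y.~Inahama, \emph{Averaging principle for slow-fast systems of rough
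differential equations via controlled paths}, arXiv:2210.01334.

\bibitem{Khas} R.~Z.~Khasminskii, \emph{On the principle of averaging the It\^o's
stochastic differential equations}, Kybernetika 4 (1968), 260--279.

\bibitem{LG} J.-F.~Le~Gall, \emph{Brownian Motion, Martingales, and Stochastic
Calculus}, Graduate Texts in Mathematics 274, Springer, 2016.

\bibitem{LRSX} W.~Liu, M.~R\"ockner, X.~Sun and Y.~Xie, \emph{Averaging principle
for slow-fast stochastic differential equations with time dependent locally
Lipschitz coefficients}, J. Differential Equations 268 (2020), 2910--2948.

\bibitem{McL} D.~L.~McLeish, \emph{A maximal inequality and dependent strong laws},
Ann. Probab. 3 (1975), 829--839.

\bibitem{NR} D.~Nualart and A.~R\u{a}\c{s}canu, \emph{Differential equations driven
by fractional Brownian motion}, Collect. Math. 53 (2002), 55--81.

\bibitem{PIX} B.~Pei, Y.~Inahama and Y.~Xu, \emph{Averaging principles for mixed
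fast-slow systems driven by fractional Brownian motion}, Kyoto J. Math. 63 (2023);
arXiv:2001.06945.

\bibitem{Xu} W.~Xu, \emph{Averaging principle and uniform large deviations for
time-dependent slow--fast systems via Young--rough integration}, arXiv:2611.16762.

\bibitem{Young} L.~C.~Young, \emph{An inequality of the H\"older type, connected
with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem{Zahle} M.~Z\"ahle, \emph{Integration with respect to fractal functions and
stochastic calculus. I}, Probab. Theory Related Fields 111 (1998), 333--374.
\end{thebibliography}

\end{document}
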